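# Fewer than $n$ lions clear the $n\times n$ grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the lions and contamination problem, a row of $n$ lions clears the $n\times n$ grid. It has been open whether $n-1$ lions can do so. We show that they can when $n$ is large, and in fact that $\frac{67}{68}n+O(1)$ lions suffice. We also improve the known lower bound $\lfloor n/2\rfloor+1$ to $(\frac12+c)n$ for an absolute constant $c>0$. Thus neither of the previous bounds is asymptotically tight.

## 1. Introduction

Lions occupy vertices of the $n\times n$ grid. At time $0$ every unoccupied vertex is contaminated. In each step every lion stays put or moves along an edge, and the contamination spreads simultaneously. A vertex $v$ is contaminated at time $t+1$ exactly when it is unoccupied at time $t+1$ and at least one of the following holds:

- $v$ was contaminated at time $t$;
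- some neighbour $w$ was contaminated at time $t$, and no lion moved from $v$ to $w$ in this step.

All other vertices are *clean*. Let $L(n)$ be the least number of lions that can make the whole grid clean. Starting positions are irrelevant, since the lions can first walk to any desired positions.

### Previous results

Dumitrescu, Suzuki and Żyliński [7] introduced the problem in 2007 as an offline version of the lion and man problem, and proved $L(n)=\Omega(\sqrt n)$. Brass, Kim, Na and Shin [6] improved this by an isoperimetric argument; see also Berger, Gilbers, Grüne and Klein [2]. With the obvious sweep, this gives
$$\lfloor n/2\rfloor+1\le L(n)\le n .$$
To our knowledge, neither bound has been improved since.

The natural conjecture is that $L(n)=n$. Adams, Gibson and Pfaffinger [1] record it and note that "it is not yet known whether $n-1$ lions suffice or not". In dimension three the obvious sweep is known not to be optimal: eight lions clear the $3\times3\times3$ grid [2]. More recent work treats triangular grids [1], monotone strategies [4], and trees and pathwidth [8].

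### New results

We answer the question and disprove the conjecture.

**Theorem 1.** For every $n$,
$$L(n)\le n-\left\lfloor\frac{n+25}{68}\right\rfloor .$$
Moreover, $32$ lions clear the $33\times33$ grid.

**Theorem 2.** For all sufficiently large $n$, we have $L(n)>(\tfrac12+10^{-7})\,n$.

The constants are not optimized, and we do not determine the asymptotic value of $L(n)/n$.

### Method

Our method is related to the work of Bonato, Marbach, Marcoux and Nir [5] on the $k$-visibility Localization game, where the searchers may jump. There are three points of contact with that paper.

1. They sweep a grid along a front for which one round of spreading is exactly a translation. For us, unguarded diagonal fronts have this property, which is expressed by Lemma 3.
2. On subdivided trees, they leave a place unguarded for as long as the contamination needs to return to it. (See also [3].) Similarly, we borrow lions from a sweeping row and return them before their absence can be exploited.
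3. Their lower bounds follow the size of the contaminated set through the isoperimetric peak, as do [2, 3, 6]. Theorem 2 comes from a stability version of this argument.

## 2. Walks and fences

Put $N=n-1$. The vertices are the pairs $(x,y)\in\{0,\dots,N\}^2$, where $x$ is the column and $y$ is the height.

A *walk* may wait or cross one edge in each step. We interpolate walks linearly to real times. Two walks *meet* if they are at the same point at the same time. This happens exactly when they share a vertex at an integer time or cross an edge in opposite directions in the same step.

By induction on $t$, a vertex $v$ is contaminated at time $t$ if and only if some walk on $[0,t]$ ends at $v$ and meets no lion. We call such a walk a *man*.

**Lemma 3.** Along any walk, $t+\alpha x(t)+\beta y(t)$ is nondecreasing for all $\alpha,\beta\in\{-1,0,1\}$.

*Proof.* At any moment at most one coordinate is changing, and it changes at speed $1$. ∎

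A *fence* on an integer time interval is a function $H(x,t)\in\{0,\dots,N\}$, defined for all columns $x$, such that
$$|H(x,t)-H(x',t-1)|\le1\quad\text{whenever }|x-x'|\le 1 .$$
Its *ghost* in column $x$ is the walk $t\mapsto(x,H(x,t))$. A ghost need not be a lion.

**Lemma 4.** Suppose a walk is on or below a fence at the initial time and on or above it at the final time, or vice versa. Then it meets a ghost, either at an integer time or at the midpoint of a vertical edge.

*Proof.* By symmetry, assume the walk starts on or below the fence. The integer $f(t)=y(t)-H(x(t),t)$ changes by at most $2$ per step. If it vanishes at an integer time, we are done. Otherwise $f(t-1)=-1$ and $f(t)=1$ for some $t$. In that step the walk moves up, so it stays in its column, and the ghost of that column moves down. They exchange positions. ∎

## 3. The strategy

We use $n-g$ lions, where $g\ge1$. They make four sweeps: down, up, down and up. Downward sweeps leave a gap of $g$ columns at the right wall, and upward sweeps leave one at the left wall. A man must therefore cross almost the whole grid between consecutive sweeps. Against the unmodified sweeps he can just manage this, by running near the middle row.

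To stop him, $m\approx6g$ lions leave the second sweep and block these fastest crossings. Their absence leaves a hole in the third sweep, but they return before he can reach it. Repairing the hole delays the left part of the third sweep by $2m$ steps. This delay travels to the right at only unit speed, so the right end passes the middle row on schedule.

### 3.1 Parameters

Choose $m\in\{6g-3,6g-2\}$ with $m\equiv N+3g\pmod 2$, and put
$$h=\frac{N+3g-m}{2},\qquad d=\left\lceil\frac{m+5g-4}{2}\right\rceil .$$

**Proposition 5.** If
$$N\ge 8m+9g+2d-5,\tag{1}$$
then $n-g$ lions clear the grid.

This implies Theorem 1. The right side of (1) is at most $9m+14g-8\le68g-26$, so we may take $g=\lfloor (n+25)/68\rfloor$ whenever this is positive. When it is zero, the obvious sweep suffices. For $n=33$ and $g=1$ we have $m=3$ and $d=2$, and (1) holds with equality.

Assume (1), and define the following integers.

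| Definition | Value for $n=33$, $g=1$ |
|---|---|
| $r=N-d$ | 30 |
| $T=N+g$ | 33 |
| $D=3N+2g$ | 98 |
| $t_0=2N+2g+m$ | 69 |
| $t_1=t_0+d$ | 71 |
| $t_2=t_1+m$ | 74 |
| $u=t_1+1-r=N+2g+m+2d+1$ | 42 |
| $S=t_2-N+m-1=N+2g+3m+d-1$ | 44 |
| $\ell=S-r=2g+3m+2d-1$ | 14 |

Condition (1) implies $N\ge3m+3g+2d$. Substitution then gives
$$h+m-1\le r,\qquad T\le u\le T+2h,\qquad g+m\le \ell\le N-g,\qquad S\ge N.\tag{2}$$

Label the lions $g,g+1,\dots,N$. For $0\le j<m$, lion $g+j$ is called *guard $j$*.

### 3.2 First sweep

For $0\le t\le N$, lion $i$ is at $(i-g,N-t)$. All lions then move $g$ steps to the right, so lion $i$ is at $(i,0)$ at time $T$.

### 3.3 Second sweep

For $T\le t\le T+N$, each non-guard $i$ is at $(i,t-T)$.

Guard $j$ stays in column $g+j$. It climbs with the others until it reaches height $h+j$. At integer times $t$ with $T+h+j\le t\le t_1+j+1$, its height is
$$\max\{T+2h+2j-t,\ \ t-u-j\}.\tag{3}$$
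So it descends and then climbs again, possibly waiting one step at the bottom.

By (2), the height (3) starts at $h+j$ and equals $r$ at time $t_1+j+1=u+j+r$. It is never negative, since its two terms sum to $T+2h+j-u\ge0$. After time $t_1+j+1$ the guard waits at $(g+j,r)$ until time $t_2$.

### 3.4 Third sweep

For $D-N\le t\le D+2m$ define
$$A(t)=\max\{D-t,0\},\qquad
B(t)=\begin{cases}N,&t\le t_0,\\ D+m-t,&t_0\le t\le t_1,\\ r,&t_1\le t\le t_2,\\ D+2m-t,&t\ge t_2.\end{cases}$$
Then $0\le A\le B\le N$. Put
$$H(x,t)=\max\bigl\{A(t),\ \min\{B(t),\,S-x\}\bigr\}.\tag{4}$$

Each of $A(t)$, $B(t)$ and $S-x$ changes by at most $1$ when $x$ and $t$ each change by at most $1$. Hence $H$ is a fence. Formula (4) also gives the heights of its ghosts at real times. Indeed, on each unit time interval the three functions have slope $0$ or $-1$ and integer endpoint values, so they do not cross in its interior.

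At time $T+N$ the non-guards are in the top row. They split into two blocks.

- **Right block** ($i>\ell+g$). These lions move $g$ steps left, reaching columns $\ell+1,\dots,N-g$ at time $D-N$. At that time $H\equiv N$. From then on each follows the ghost of its column.

- **Left block** ($g+m\le i\le \ell+g$). These lions move $g+m$ steps left, reaching columns $0,\dots,\ell-m$ at time $t_0$. They descend to row $r$, arriving at time $t_1$. During $[t_1,t_2]$, those in columns $0,\dots,g-1$ wait and the others move $m$ steps right.

Guard $j$ reaches $(g+j,r)$ at time $t_1+j+1$, exactly when the left block vacates that vertex. Thus:

**(P1)** For $t_0\le t\le t_1$, there is a lion at $(x,B(t))$ for each $0\le x\le \ell-m$.

**(P2)** For integers $t_1\le t\le t_2$, there is a lion at $(x,r)$ for each $0\le x\le \ell-(t_2-t)$.

For $x\le\ell$ we have $H(x,t_2)=r$. From time $t_2$ on, the left block and the guards also follow the ghosts of their columns. Thus:

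**(P3)** For $t_2\le t\le D+2m$, the ghosts in columns $0,\dots,N-g$ are lions.

### 3.5 Fourth sweep

At time $D+2m$ we have $H\equiv0$. The lions move $g$ steps right along the bottom row. Starting at time
$$T'=D+2m+g,$$
they climb to the top in columns $g,\dots,N$.

## 4. Proof of Proposition 5

Suppose a man $(x(t),y(t))$ meets no lion during $[0,T'+N]$.

**Step 1: the first sweep.** Apply Lemma 4 to the fence $N-t$ on $[0,N]$. The man meets a ghost that is not a lion, so its column is at least $N-g+1$. At that moment $t+y=N$. By Lemma 3,
$$t+x(t)+y(t)\ge 2N-g+1\qquad(t\ge N).\tag{5}$$

**Step 2: the second sweep.** Apply Lemma 4 to the fence $t-T$ on $[T,T+N]$. The man meets a ghost at a point $(x_2,y_2)$ at a time $\tau_2$, where $\tau_2-y_2=T$. Since he meets no lion, one of the following holds:

(a) $x_2\le g-1$;

(b) $x_2=g+j$ and $y_2\ge h+j+\frac12$, for some $0\le j<m$.

In both cases $\tau_2-x_2-y_2\ge N-m+1$. Lemma 3 and the definition of $S$ give
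$$x(t)+y(t)\le S-(t_2-t)\qquad(t\ge\tau_2).\tag{6}$$

**Step 3: the guards.** Put
$$p(t)=t-x(t)+y(t),\qquad q=N+2h=2N+3g-m .$$

**Claim.** If $\tau\ge\tau_2$, $x(\tau)\ge g+m$ and $p(\tau)\le q+m-1$, then
$$\tau-x(\tau)-y(\tau)\ge u-g+1.$$

*Proof.* Let $w(t)=(p(t)-q)-(x(t)-g)$. In case (a), inequality (5) and $m\ge 6g-3$ give
$$p(\tau_2)\ge 2N-g+1-2(g-1)\ge q .$$
In case (b),
$$p(\tau_2)=T+2y_2-g-j\ge q+j+1 .$$
So in both cases $p(\tau_2)\ge q$ and $w(\tau_2)\ge1$. On the other hand, $w(\tau)\le-1$. Let $s\in(\tau_2,\tau)$ be the first time after $\tau_2$ with $w(s)=0$.

The function $w$ is an integer at integer times. A step left, a step up, a wait, a step down and a step right change it by $3,2,1,0$ and $-1$, respectively. Hence $s$ is an integer.

Put $j=x(s)-g=p(s)-q$. Since $p$ is nondecreasing, $0\le j\le m-1$. So at time $s$ the man is in the column of guard $j$, and
$$s+y(s)=p(s)+x(s)=T+2h+2j .$$
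Also $s-y(s)\ge T$ by Lemma 3. It follows that $s\ge T+h+j$ and $y(s)\le h+j\le r$.

Suppose $s-y(s)\le u+j$. Then $s\le u+j+r=t_1+j+1$, so (3) applies at time $s$, and its value is $y(s)$. The man would meet guard $j$, which is impossible.

Therefore $s-y(s)\ge u+j+1$, that is, $s-x(s)-y(s)\ge u-g+1$. Lemma 3 carries this inequality to time $\tau$. ∎

**Step 4: the third sweep.** By (6), at time $t_0$ the man satisfies $y\le\min\{N,S-x\}\le H(x,t_0)$. At time $D+2m$ we have $H\equiv0$. By Lemma 4 he meets a ghost of $H$ at a point $(x_3,y_3)$ at a time $\tau_3\in[t_0,D+2m]$.

Suppose $\tau_3<t_2$. Then (6) gives $y_3<S-x_3$, so (4) gives $y_3=B(\tau_3)\ge r$. Using (6) again,
$$x_3\le \ell-(t_2-\tau_3).$$
If $\tau_3\le t_1$, he meets a lion by (P1). If $t_1<\tau_3<t_2$, then $y_3=r$ is an integer, so $\tau_3$ is an integer by Lemma 4, and he meets a lion by (P2).

Hence $\tau_3\ge t_2$, and (P3) forces
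$$x_3\ge N-g+1.\tag{7}$$
Let $z(t)=t+x(t)-y(t)$. We show that
$$z(\tau_3)\ge D+2m+2g.\tag{8}$$

*Case 1: $y_3>S-x_3$.* By (4), $y_3=A(\tau_3)$. This is positive because $S\ge N$, so $\tau_3+y_3=D$. By (7),
$$p(\tau_3)=D-x_3\le 2N+3g-1=q+m-1 .$$
Also $x_3\ge g+m$ by (2) and (7). The Claim now gives
$$z(\tau_3)\ge u-g+1+2x_3\ge 3N-g+m+2d+4\ge 3N+4g+2m,$$
where the last step uses $2d\ge m+5g-4$. This is (8).

*Case 2: $y_3\le S-x_3$.* Since $y_3\ge A(\tau_3)\ge D-\tau_3$, inequality (7) gives
$$z(\tau_3)=(\tau_3+y_3)+x_3-2y_3\ge D+3x_3-2S\ge D+N-7g-6m-2d+5 .$$
Now (8) follows from (1).

**Step 5: the fourth sweep.** Apply Lemma 4 to the fence $t-T'$ on $[T',T'+N]$. The man meets a ghost at a time $\tau_4\ge T'>\tau_3$, necessarily in a column $x_4\le g-1$. Then
$$z(\tau_4)=T'+x_4\le D+2m+2g-1 .$$
This contradicts (8), because $z$ is nondecreasing. Proposition 5 and Theorem 1 follow. ∎

## 5. Proof of Theorem 2

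We show that about $n/2$ lions can pass the isoperimetric peak only if the clean set stays against one wall for a long time. Walks starting at the opposite wall then give a contradiction.

Let $C_t$ be the clean set at time $t$, and put $\Delta_t=|C_{t+1}|-|C_t|$. A *boundary vertex* is a clean vertex with a contaminated neighbour. A row or column is *mixed* if it has both clean and contaminated vertices, and *pure* otherwise.

Let $b_t$, $\rho_t$ and $\sigma_t$ be the numbers of boundary vertices, mixed rows and mixed columns. Clearly $\rho_t,\sigma_t\le b_t$. We omit $t$ when it is fixed.

### 5.1 Two counting lemmas

The first two bounds below are essentially Lemmas 1 and 2 of [2].

**Lemma 6.** With $k$ lions,
$$|C_{t+1}\setminus C_t|\le k,\qquad \Delta_t\le 2k-b_t,\qquad 2\Delta_t\le 3k-\rho_t-\sigma_t .$$

*Proof.* A newly clean vertex is occupied, which gives the first bound.

Take a set $Z$ of boundary vertices, and for each choose an edge to a contaminated neighbour. Suppose $k'$ lions move along chosen edges in this step. Then at least $|Z|-k'$ vertices of $Z$ can be clean at time $t+1$ only by being occupied. Hence $\Delta_t\le k+k'-|Z|$.

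Taking all boundary vertices gives the second bound. Choosing one horizontal edge in each mixed row gives $\Delta_t\le k+k_{\rm hor}-\rho_t$, where $k_{\rm hor}$ lions move horizontally. Similarly $\Delta_t\le k+k_{\rm ver}-\sigma_t$. Adding these gives the third bound. ∎

Put $F(b,\rho)=b\rho-\rho(\rho-1)/2$. This is nondecreasing in $b$, and in $\rho$ for $\rho\le b$. The next count follows the grid argument of Bernshteyn and Lee [3].

**Lemma 7.**

(i) If $R$ is a pure row, then the mixed rows contain at most $F(b,\rho)$ vertices whose state is opposite to that of $R$.

(ii) If $|C|\le n^2/2$, then $b\ge 2|C|/n$.

*Proof.* (i) List the mixed rows as $R_0,\dots,R_{\rho-1}$ in order of nonincreasing distance from $R$. Each vertex of $R_i$ in the opposite state yields a boundary vertex in its column, between $R_i$ and $R$ inclusive. Each of $R_0,\dots,R_{i-1}$ lies outside this strip and contains a further boundary vertex. So $R_i$ has at most $b-i$ vertices in the opposite state. Sum over $i$.

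(ii) We may assume $b<n$. Then some row is pure. All pure rows have the same state, since otherwise all $n$ columns would be mixed. By (i), the smaller of the two state classes satisfies $|C|\le F(b,\rho)\le b(b+1)/2\le bn/2$. ∎

### 5.2 Near the isoperimetric peak

Let $n$ be large and put $E=2\cdot10^{-7}n$. Suppose $k$ lions clear the grid, where $2k\le n+E$. We may assume that they begin by waiting for $2n$ steps.

Let $t^*$ be the first time with $|C_{t^*}|\ge n^2/2$, and let $I=\{t^*-2n,\dots,t^*-1\}$. Put
$$a_t=n^2/2-|C_t|+En/2 .$$
For $t\in I$, Lemmas 6 and 7 give
$$a_t-a_{t+1}=\Delta_t\le n+E-2|C_t|/n=2a_t/n .$$
Since $a_{t^*}\le En/2$ and $\exp(4)<60$, we get $a_t\le(1-2/n)^{-2n}En/2\le30En$. Thus
$$0.4999\,n^2\le|C_t|<n^2/2,\qquad \Delta_t\le60E\qquad(t\in I).\tag{9}$$

Call $t\in I$ *bad* if $\Delta_t<-n/100$, and *good* otherwise. We have $\sum_{t\in I}\Delta_t>0$. By (9), the number $M$ of bad times therefore satisfies $Mn/100\le 2n\cdot60E$, so
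$$M\le0.0024\,n.\tag{10}$$

Put $\lambda=\lceil n/10\rceil$.

**Lemma 8.** At each good time there is a side of the grid, called the *home side*, with the following property. In all but at most $0.011n$ of the grid lines perpendicular to it, the $\lambda$ nearest vertices are clean and the $\lambda$ farthest are contaminated.

*Proof.* Lemma 6 gives $b\le1.011n$ and $\rho+\sigma\le1.521n$. By symmetry assume $\rho\le\sigma$. Then $\rho\le0.761n$, so some row is pure, and $F(b,\rho)<0.49n^2$.

By (9), each state occurs on at least $0.4999n^2$ vertices. Lemma 7(i) therefore shows that there are pure rows of both states. Hence $\sigma=n$, which gives $\rho\le0.521n$ and $F(b,\rho)<0.392n^2$. Applying Lemma 7(i) to each state, we find at least $0.107n\ge\lambda$ pure rows of each state.

Every column contains a boundary vertex, so all but at most $0.011n$ columns contain exactly one. Consider such a column. Each maximal clean interval in it contains a boundary vertex, so there is only one such interval. This interval has at least two vertices. It must therefore contain an end of the column, or it would have two boundary vertices.

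Which end it contains is determined by the order of a fixed clean row and a fixed contaminated row. So it is the same end for all these columns. Each of them has at least $\lambda$ vertices of each state, and the lemma follows. ∎

### 5.3 The contradiction

First we show that the home side is the same at all good times. Let $t<t'$ be consecutive good times, and suppose their home sides differ. Then the home side at $t'$ is equal or adjacent to the side opposite the home side at $t$. The strips of width $\lambda$ along these two sides share a $\lambda\times\lambda$ corner square. Lemma 8 gives
$$|C_{t'}\setminus C_t|\ge\lambda(\lambda-0.022n)\ge0.0078\,n^2 .$$
But Lemma 6 and (10) give $|C_{t'}\setminus C_t|\le k(M+1)<0.002n^2$, a contradiction.

We may therefore assume that the home side is always the bottom. There are $n+1$ pairs $\{t,t+N\}\subseteq I$, and at most $2M$ of them contain a bad time. Choose a pair of good times $s$ and $s+N$.

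By Lemma 8, in at least $0.978n$ columns the top vertex is contaminated at time $s$ and the bottom vertex is clean at time $s+N$. In each such column, the walk that runs straight down during $[s,s+N]$ must meet a lion.

All these walks satisfy $t+y=s+N$. Along a lion's walk, $t+y$ is nondecreasing, and it is constant on an interval only while the lion moves straight down. So each lion satisfies $t+y=s+N$ in at most one column, and meets at most one of these walks. Hence $k\ge0.978n$, contradicting $2k\le n+E$. This proves Theorem 2. ∎
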